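\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Spectra of weighted automorphisms]{Spectra of Weighted Composition Operators Induced by Automorphisms of Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum of every bounded weighted composition operator $C_{\psi,\varphi}$ on the Bergman space of an arbitrary bounded domain in $\C^d$, when $\varphi$ is an automorphism of infinite order. It is an annulus or a disk, and for $d\geqslant2$ it coincides with the essential spectrum. Nothing is assumed about the boundary of the domain or the boundary behavior of $\psi$. The results also apply to Hardy and weighted Bergman spaces of the ball and the polydisk. In the opposite direction, we show that every compact connected set which contains the unit circle and omits the origin is the spectrum of an irrational rotation on some Banach algebra of analytic functions. This solves a problem of Gorin and Kitover and gives the converse of the Kamowitz--Scheinberg theorem.
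\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\C^d$. We write $H(\Omega)$ for the holomorphic functions on $\Omega$ and $H^\infty$ for the bounded ones. A holomorphic self-map $\varphi$ of $\Omega$ and a weight $\psi\in H(\Omega)$ give rise to the \textit{weighted composition operator}
$$C_{\psi,\varphi}f=\psi\cdot f\circ\varphi .$$
The special cases $\psi=1$ and $\varphi(z)=z$ are the \textit{composition operator} $C_\varphi$ and the \textit{multiplication operator} $M_\psi$.

When $\varphi$ is an automorphism, the study of the spectrum goes back to two papers. Kamowitz and Scheinberg \cite{KS} proved that the spectrum of a non-periodic automorphism of a commutative semisimple Banach algebra contains the unit circle $\T$. Kamowitz \cite{Kam} then computed the spectra of weighted automorphisms of the disk algebra. For weights continuous up to the boundary, his results were carried over to Hardy and Bergman spaces of the disk in \cite{Gun,HLNS,GZ2}, and Gao and Zhou \cite{GZ1} treated invertible operators induced by fixed point free automorphisms of the ball. Dong, Gao and Zhou \cite{DGZ} removed the continuity assumption for elliptic automorphisms of the disk, apart from one class of weights. See also \cite{Ki85,KO5} for the disk.

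The closest results in several variables are due to Kitover. He showed that the spectrum of a weighted non-periodic automorphism of an analytic uniform algebra is connected and rotation invariant \cite{Ki1}. He obtained the same conclusion for certain subspaces of Banach lattices, including Hardy spaces under rotations of the ball and the polydisk \cite{Ki2}. Essential spectra on the polydisk algebra are studied case by case in \cite{KO10}. In these examples the norm is carried by the boundary, which is not so for a Bergman space.

Here we treat all bounded domains, all automorphisms of infinite order and all weights at once. Let $\varphi_n$ be the $n$-th iterate of $\varphi$, let $J\varphi_n$ be its complex Jacobian, and put $\psi_{(n)}=\prod_{j=0}^{n-1}\psi\circ\varphi_j$. We prove that if $C_{\psi,\varphi}$ is bounded on the Bergman space $A^2(\Omega)$, then
\begin{equation}\label{intro}
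\sigma(C_{\psi,\varphi})=\left\{\lambda\in\C:\ \lim_{n\to\infty}\inf_\Omega\left|\frac{\psi_{(n)}}{J\varphi_n}\right|^{1/n}\leqslant|\lambda|\leqslant\lim_{n\to\infty}\sup_\Omega\left|\frac{\psi_{(n)}}{J\varphi_n}\right|^{1/n}\right\}.
\end{equation}
For $d\geqslant2$ we prove that this set is also the essential spectrum. On the disk the essential spectrum depends on the position of the zeros of $\psi$ in the maximal ideal space \cite[Section 6]{DGZ}; in several variables this dependence disappears. The domain need not be pseudoconvex or smooth, and no corona theorem is used. The one-variable question about essential spectra at the end of \cite{DGZ} is not treated here.

We also determine what is possible on general algebras. Besides containing $\T$, the spectrum of a non-periodic automorphism of a commutative semisimple Banach algebra is connected \cite{Hu}, and examples in \cite{Sch,Gor} show that it can be irregular. Gorin and Kitover \cite{GK} asked whether there is any further restriction. The question is recorded as open in \cite[Problem 3.1]{KO12}. We show that the only one is the obvious condition that $0$ is omitted, even for a prescribed irrational rotation of the disk.

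The usual route to a formula like \eqref{intro} begins by proving circular symmetry with the help of eigenfunctions of $C_\varphi$. Suitable eigenfunctions are not at hand on a general domain. We use instead bounded functions whose spectrum with respect to $C_\varphi$ lies in a short arc. They carry the information at one point of the resolvent set around a whole circle, at the price of a multiplier, which is afterwards removed. Spectral subspaces of this kind were applied to the Kamowitz--Scheinberg theorem in \cite{Hu}. For the essential spectrum we add an auxiliary polynomial, chosen by counting dimensions as in Siegel's lemma. This is the first of two places where $d\geqslant2$ is used; the other is that a non-empty zero set is then uncountable.

Section 4 contains a criterion for the spectral radius to be less than one. The spectrum is found in Section 5, the essential spectrum in Section 6, and the problem of Gorin and Kitover is solved in Section 7. The principal statements are Theorem \ref{main1}, Theorem \ref{main2} and Theorem \ref{main3}.

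\section{Preliminaries}

From now on $\varphi$ is an automorphism of $\Omega$ of \textit{infinite order}, which means that no $\varphi_n$ with $n\in\Z\setminus\{0\}$ is the identity. Its periodic points lie in countably many proper analytic subsets, so the non-periodic points are dense.

We call $\varphi$ \textit{elliptic} if it has a relatively compact orbit in $\Omega$. By a theorem of H.~Cartan, the automorphism group of $\Omega$ is locally compact and acts properly \cite[Chapter 5]{Nar}. The closure of a cyclic subgroup of a locally compact group is compact or discrete. Hence all orbits of an elliptic $\varphi$ are relatively compact. If $\varphi$ is not elliptic, then $\varphi_n(E)\cap E=\emptyset$ for every compact $E\subset\Omega$ and all large $|n|$.

A Banach space $X\subset H(\Omega)$ will be called \textit{admissible} when the following hold.
\begin{itemize}
\item[(A1)] Evaluation at each point of $\Omega$ is a bounded non-zero functional on $X$.
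\item[(A2)] If $g\in H^\infty$ and $f\in X$, then $gf\in X$ and $\|gf\|\leqslant\|g\|_\infty\|f\|$.
\item[(A3)] For some $\omega\in H(\Omega)$, the operator $V=C_{\omega,\varphi}$ is an isometry of $X$ onto $X$.
\end{itemize}
Then $\omega$ has no zeros. By the uniform boundedness principle, $\sup_E|f|\leqslant C_E\|f\|$ for compact $E\subset\Omega$. In Section 6 we need one more condition.
\begin{itemize}
\item[(M)] Either $\varphi$ is elliptic, or $V^nf\to0$ weakly as $n\to+\infty$ for all $f\in X$.
\end{itemize}

The space $A^2(\Omega)$ is admissible with $\omega=J\varphi$, and $H^\infty$ is admissible with $\omega=1$. Let $1\leqslant p<\infty$. If $\Omega$ is simply connected, then $A^p(\Omega)$ is admissible with $\omega=(J\varphi)^{2/p}$. The standard weighted Bergman spaces $A^p_\alpha$, $\alpha>-1$, and the Hardy spaces $H^p$, which correspond to $\alpha=-1$, are admissible with
$$\omega=(J\varphi)^{\frac{2(d+1+\alpha)}{(d+1)p}}\ \text{ on the ball},\qquad \omega=(J\varphi)^{\frac{2+\alpha}{p}}\ \text{ on the polydisk}.$$

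For $1<p<\infty$ all these Bergman and Hardy spaces satisfy (M). Indeed, they are reflexive, so it suffices to check pointwise convergence. Let $\varphi$ be non-elliptic and let $B\Subset\Omega$ be a ball centered at $z$. On $A^p(\Omega)$ we have $|V^nf(z)|^p\leqslant C\int_{\varphi_n(B)}|f|^p\to0$. In particular $J\varphi_n(z)\to0$. On the other spaces this gives $V^nf(z)\to0$ for polynomials $f$, and polynomials are dense.

Next we show in two ways that $H^\infty$ separates the points of an orbit. Recall that if $\mathcal N$ is a neighborhood, in the maximal ideal space, of a point of the Shilov boundary of $H^\infty$, then for each $\epsilon>0$ there is $g\in H^\infty$ with $\|g\|_\infty=1$ and $|g|<\epsilon$ outside $\mathcal N$. The first lemma is a localization of the kind used in \cite{Ki1}.

\begin{lemma}\label{peak}
Suppose $F\in H^\infty\setminus\{0\}$, $L\geqslant1$ and $0<\epsilon<1/2$. Then there are $z\in\Omega$ and $g\in H^\infty$ with $\|g\|_\infty=1$ such that
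$$|F(z)|>(1-\epsilon)\|F\|_\infty,\qquad|g(z)|>1-\epsilon,\qquad|g(\varphi_n(z))|<\epsilon\quad(0<|n|\leqslant L).$$
\end{lemma}

\begin{proof}
For $1\leqslant n\leqslant L$ take a coordinate function $q_n$ with $q_n\circ\varphi_n\ne q_n$, and let $G=\prod_{n=1}^L(q_n\circ\varphi_n-q_n)$. Since $G\neq0$ on a dense set, $\|F^NG\|_\infty^{1/N}\to\|F\|_\infty$. Take $N$ large, and let $\mathfrak m$ be a point of the Shilov boundary at which $F^NG$ attains its norm. Then $G(\mathfrak m)\ne0$ and $|F(\mathfrak m)|>(1-\epsilon)\|F\|_\infty$.

Extend $\varphi$ to a homeomorphism of the maximal ideal space. As $G(\mathfrak m)\neq0$, we have $\varphi_n(\mathfrak m)\ne\mathfrak m$ for $0<|n|\leqslant L$. So $\mathfrak m$ has a neighborhood $\mathcal N$, disjoint from these $\varphi_n(\mathcal N)$, on which $|F|>(1-\epsilon)\|F\|_\infty$. Take $g$ for $\mathcal N$ as above, and any $z\in\Omega$ with $|g(z)|>1-\epsilon$. Then $z\in\mathcal N$, and the assertions follow.
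\end{proof}

The second lemma rests on translation invariant algebras of bounded sequences, as does Johnson's proof \cite{Jo} of the Kamowitz--Scheinberg theorem.

\begin{lemma}\label{indep}
Suppose $O\subset\Omega$ is the union of finitely many infinite orbits of $\varphi$. If $a\in\ell^1(O)$ and $\sum_{z\in O}a(z)g(z)=0$ for all $g\in H^\infty$, then $a=0$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the weak$^*$ closure of $H^\infty|_O$ in $\ell^\infty(O)$. It is a unital algebra, it separates points, and it is invariant under composition with $\varphi$ and $\varphi_{-1}$. It suffices to show that $\mathcal B$ contains the indicator of each point.

Call two points equivalent if no idempotent of $\mathcal B$ separates them. The map $\varphi$ permutes the classes. The indicator $1_E$ of a class $E$ belongs to $\mathcal B$, being a decreasing limit of idempotents. If $g\in\mathcal B$ attains $\sup_E|g|$ at some $z\in E$, then $g$ is constant on $E$. To see this, normalize $g(z)=1$. The powers of $1_E(1+g)/2$ converge boundedly to the indicator of $E\cap\{g=1\}$, so this set is $E$. In particular a finite class is a single point.

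Suppose $E$ is an infinite class. It contains two points of one orbit, so $\varphi_n(E)=E$ for some $n\geqslant1$, and $E$ is a finite union of orbits of $\varphi_n$. Take $q\in\mathcal B$ such that $g=q\circ\varphi_n-q$ is not identically zero on $E$. There are $z\in E$ and $k_j\in\Z$ with $|g(\varphi_{nk_j}(z))|\to\sup_E|g|$. Let $\tilde q\in\mathcal B$ be a pointwise limit of a subsequence of $q\circ\varphi_{nk_j}$. The modulus of $\tilde q\circ\varphi_n-\tilde q$ attains its supremum over $E$ at $z$. So this function is a non-zero constant on $E$, which is impossible because $\tilde q$ is bounded.
\end{proof}

\section{Notations}

In Sections 3 to 6, $X$ is an admissible space and $T=C_{\psi,\varphi}$ is bounded on $X$. Its spectrum is $\sigma(T)$, and $\sigma_e(T)$ is the set of $\lambda$ for which $T-\lambda$ is not Fredholm.

Put $u=\psi/\omega$. Since $TV^{-1}=M_u$ is bounded, (A1) gives $u\in H^\infty$. Conversely, every $u\in H^\infty$ gives a bounded operator $T=M_uV$. We have $\|M_g\|=\|g\|_\infty$ for all $g\in H^\infty$.

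Let $Ug=g\circ\varphi$, an isometric automorphism of $H^\infty$. For $n\geqslant0$ and $k\in\Z$ define
$$u_{(n)}=\prod_{j=0}^{n-1}U^ju,\qquad p_n=U^{-n}u_{(n)}=\prod_{j=1}^nU^{-j}u,\qquad T_k=V^kTV^{-k}=M_{U^ku}V.$$
Then $T_0=T$, and for $g\in H^\infty$ and $f\in X$,
\begin{equation}\label{cov}
T(gf)=Ug\cdot Tf,\qquad T_k^n=M_{U^ku_{(n)}}V^n=V^nM_{U^kp_n}.
\end{equation}

The two radii which describe the spectrum are
$$\rho_u=\lim_{n\to\infty}\|u_{(n)}\|_\infty^{1/n},\qquad r_u=\lim_{n\to\infty}\inf_\Omega|u_{(n)}|^{1/n}.$$
By sub- and supermultiplicativity, the first limit is an infimum over $n\geqslant1$ and the second is a supremum. The spectral radius of $T$ is $\rho_u$. We have $r_u>0$ exactly when $1/u\in H^\infty$. In that case $T$ is invertible, $\|T^{-n}\|=1/\inf_\Omega|u_{(n)}|$, and $T^{-1}$ has spectral radius $1/r_u$.

To each number $K\geqslant1$ we attach the following data, once and for all. Let $\delta=1/(6K)$. Let $\chi(w)=\sum_{n\in\Z}c_nw^n$ be a smooth function on $\T$, supported in $\{|w-1|<\delta\}$, with $c_0=1$. Choose an integer $m$ and a number $\theta\in(0,1)$ such that, with $\zeta_j=\mathrm e^{2\pi \mathrm ij/m}$ for $j\in\Z/m\Z$, each sector
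$$S_j=\{\lambda:\theta\leqslant|\lambda|\leqslant1/\theta,\ |\arg(\lambda/\zeta_j)|\leqslant\pi/m\}$$
lies in the disk $\{|\lambda-\zeta_j|\leqslant\delta\}$. For $g$ in the closed unit ball of $H^\infty$ put
$$g_j=\sum_{n\in\Z}c_n\zeta_j^{-n}U^ng,\qquad h=h[g]=\prod_jg_j,\qquad H_j=\prod_{i\ne j}g_i .$$
The norms of these functions are bounded in terms of $K$ alone, and $h[U^ng]=U^nh[g]$.

\section{Spectral Radius}

In this section we show that, when $T-1$ is bounded from below, vectors with decaying orbits are very small inside $\Omega$ unless $\rho_u<1$. We begin with the properties of $g_j$ and $h$.

\begin{lemma}\label{band}
\textup{(i)} There is $C$, depending only on $K$, such that for $\lambda\in S_j$ and $k\geqslant0$,
$$\|(U-\lambda)^kg_j\|_\infty+\|(\lambda U-1)^kg_{-j}\|_\infty\leqslant C(2K)^{-k}.$$

\textup{(ii)} For each non-periodic $z\in\Omega$ there is $g$ with $h[g](z)\ne0$.

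\textup{(iii)} For each $F\in H^\infty$ we have $\sup_{\|g\|_\infty\leqslant1}\|h[g]F\|_\infty\geqslant\|F\|_\infty$.
\end{lemma}

\begin{proof}
(i) The $C^1$ norm of $(w-1)^k\chi(w)$ on $\T$ is at most $C(2\delta)^k$. So is the sum of the moduli of its Fourier coefficients. Substituting the isometry $\overline\zeta_jU$ for $w$ gives $\|(U-\zeta_j)^kg_j\|_\infty\leqslant C(2\delta)^k$. Substituting $\zeta_jU$ gives the same bound for $(\zeta_jU-1)^kg_{-j}$. By the binomial theorem, replacing $\zeta_j$ by $\lambda$ replaces $2\delta$ by at most $3\delta=1/(2K)$.

(ii) Each linear functional $g\mapsto g_j(z)$ is non-zero by Lemma \ref{indep}. Take $g$ outside their $m$ kernels.

(iii) Assume $F\neq0$. Choose $L$ with $\sum_{|n|>L}|c_n|<\epsilon$, and take $z$ and $g$ from Lemma \ref{peak}. Then $|g_j(z)|\geqslant1-2\epsilon-\epsilon\sum_n|c_n|$ for all $j$. Let $\epsilon\to0$.
\end{proof}

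The next lemma spreads a lower bound from one point to an annulus.

\begin{lemma}\label{lower}
Suppose that
\begin{equation}\label{bb}
\|x\|\leqslant K\|(T-1)x\|\qquad(x\in X).
\end{equation}
Then there is $C$, depending only on $K$, such that
$$\|h[g]x\|\leqslant C\|(T-\lambda)x\|$$
whenever $x\in X$, $\|g\|_\infty\leqslant1$ and $\theta\leqslant|\lambda|\leqslant1/\theta$.
\end{lemma}

\begin{proof}
Let $\lambda\in S_j$ and $a_k=(\lambda U-1)^kg_{-j}$. By \eqref{cov},
$$(T-1)(a_kx)=Ua_k\cdot(T-\lambda)x+a_{k+1}x.$$
Hence $\|a_kx\|\leqslant K\|a_k\|_\infty\|(T-\lambda)x\|+K\|a_{k+1}x\|$. Since $K^k\|a_k\|_\infty\leqslant C2^{-k}$, iteration gives $\|g_{-j}x\|\leqslant C\|(T-\lambda)x\|$. Now multiply by $H_{-j}$.
\end{proof}

\begin{theorem}\label{small}
For $K\geqslant1$ and $0<\eta<1$ there is an integer $k_0=k_0(K,\eta)\geqslant1$ with the following property. Suppose $T$ satisfies \eqref{bb} and $\|u_{(k_0)}\|_\infty>1/2$. Then for each compact $E\subset\Omega$ there are $C,c>0$ such that
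$$\sup_E|f|\leqslant C\mathrm e^{-cn}\left(\|f\|+\eta^{-n}\|T^nf\|\right)\qquad(f\in X,\ n\geqslant1).$$
\end{theorem}

\begin{proof}
Put $t=(1+\max\{\theta,\eta\})/2$. For $x(\lambda)=\sum_{k=0}^{n-1}\lambda^{-k-1}T^kf$ we have
$$(T-\lambda)x(\lambda)=\lambda^{-n}T^nf-f.$$
Lemma \ref{lower} and Cauchy's estimate on the circle $|\lambda|=t$ give
$$\|hT^kf\|\leqslant C_0t^k\left(\|f\|+t^{-n}\|T^nf\|\right)\qquad(0\leqslant k<n),$$
where $C_0$ depends only on $K$. Choose $k_0\geqslant1$ with $C_0t^{k_0}\leqslant1/8$.

If $\|u_{(k_0)}\|_\infty>1/2$, Lemma \ref{band}(iii) provides $g$ such that $q=U^{-k_0}(hu_{(k_0)})$ satisfies $\|q\|_\infty>1/2$. Since $hT^{k_0}f=V^{k_0}(qf)$, for all $f\in X$ and $n>k_0$ we get
$$\|qf\|\leqslant\tfrac18\left(\|f\|+t^{-n}\|T^nf\|\right).$$
Let $Q=\max\{1,\|q\|_\infty\}$. By \eqref{cov}, $\|T^n(q^if)\|\leqslant Q^i\|T^nf\|$. Applying the last inequality to $f,qf,q^2f,\dots$, we obtain by induction
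$$\|q^if\|\leqslant8^{-i}\|f\|+Q^it^{-n}\|T^nf\|\qquad(i\geqslant0).$$

Normalize $\|f\|+\eta^{-n}\|T^nf\|=1$, and let $B\subset\Omega$ be a closed ball on which $|q|>1/2$. Then
$$\sup_B|f|\leqslant C_B\left(4^{-i}+(2Q)^i(\eta/t)^n\right).$$
Take $i=\lfloor\epsilon n\rfloor$, where $\epsilon>0$ satisfies $(2Q)^\epsilon\eta<t$. This proves the assertion for $E=B$; the values $n\leqslant k_0$ only affect the constant. For general $E$, Hadamard's three circles theorem along chains of balls gives $\kappa\in(0,1)$ with $\sup_E|f|\leqslant C(\sup_B|f|)^\kappa\|f\|^{1-\kappa}$, and the assertion follows.
\end{proof}

\begin{corollary}\label{back}
Suppose $T-1$ is bounded from below and $0<r_u\leqslant1$. Let $(v_n)$ be a bounded sequence in $X$ with $\|T^{-n}v_n\|\leqslant C\eta^n$ for some $\eta<1$. Then $\limsup_{n}\sup_E|v_n|^{1/n}<1$ for every compact $E\subset\Omega$.
\end{corollary}

\begin{proof}
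The space $X$ is admissible for $\varphi_{-1}$, and $T^{-1}=M_{1/U^{-1}u}V^{-1}$. The operator $T^{-1}-1=-T^{-1}(T-1)$ is bounded from below, and $\|T^{-k}\|\geqslant1$ for all $k\geqslant1$. So Theorem \ref{small} applies to $T^{-1}$.
\end{proof}

\section{Spectra on Admissible Spaces}

If a whole circle lay in the resolvent set, the Riesz projection would split each vector into a part with a decaying forward orbit and a part with a decaying backward orbit. The next lemma obtains such a splitting for multiples of $h^2$ from information at the single point $1$. It is stated in the form needed in Section 6 as well.

\begin{lemma}\label{split}
Suppose $T-1$ has a left inverse $R$ with $\|R\|\leqslant K$, and put $Y_N=(T-1)^NX$. There are an integer $\ell\geqslant1$ and a constant $C$, depending only on $K$ and $\|u\|_\infty$, with the following property. If $n\geqslant1$, $\|f\|\leqslant1$ and
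\begin{equation}\label{cond}
\dist(H_jf,Y_{\ell n})<2^{-\ell n}\quad\text{for all }j,
\end{equation}
then there are $s,y\in X$ such that
$$h^2f=s+T^ny,\qquad\|T^ks\|+\|T^{n-k}y\|\leqslant C\theta^k\quad(0\leqslant k\leqslant n).$$
\end{lemma}

\begin{proof}
Note that \eqref{bb} holds. Put $\Lambda=1+\|u\|_\infty$, choose $\ell$ with $\Lambda^22^{-\ell}\leqslant\theta$, and let $N=\ell n$. Below, $O(a)$ denotes a vector of norm at most $Ca$.

Take $f_j\in Y_N$ with $\|H_jf-f_j\|<2^{-N}$. Then $(T-1)R^{k+1}f_j=R^kf_j$ for $0\leqslant k<N$. With $W_\lambda=\lambda U^{-1}-1$, define the $X$-valued polynomial
$$x_j(\lambda)=\sum_{k=0}^{N-1}\left(U^{-1}W_\lambda^kg_j\right)\cdot R^{k+1}f_j .$$
For $\lambda\in S_j$, Lemma \ref{band}(i) gives $\|W_\lambda^kg_j\|_\infty\leqslant C(2K)^{-k}$, so $\|x_j(\lambda)\|\leqslant C$. By \eqref{cov}, for $a\in H^\infty$ and $x\in X$,
$$(T-\lambda)(U^{-1}a\cdot x)=a\cdot(T-1)x-W_\lambda a\cdot x.$$
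So the sum for $(T-\lambda)x_j(\lambda)$ telescopes:
\begin{equation}\label{local}
(T-\lambda)x_j(\lambda)=g_jf_j-W_\lambda^Ng_j\cdot R^Nf_j=hf+O(2^{-N})\qquad(\lambda\in S_j).
\end{equation}

These local solutions nearly agree in the seminorm $\|x\|_*=\sup_{i\in\Z}\|U^ih\cdot x\|$, which satisfies $\|x\|_*\leqslant C\|x\|$. Indeed, \eqref{local} and Lemma \ref{lower}, applied to all the functions $U^ig$, give
\begin{equation}\label{match}
\|x_j(\lambda)-x_{j+1}(\lambda)\|_*\leqslant C2^{-N}\qquad(\lambda\in S_j\cap S_{j+1}).
\end{equation}
For $\nu\in\Z$ put
$$w_\nu=\frac1{2\pi\mathrm i}\sum_j\int_{S_j\cap\T}\lambda^\nu x_j(\lambda)\,d\lambda .$$
By \eqref{local},
\begin{equation}\label{orbit}
Tw_\nu=w_{\nu+1}+O(2^{-N})\quad(\nu\ne-1),\qquad Tw_{-1}=w_0+hf+O(2^{-N}).
\end{equation}
In each sector, use Cauchy's theorem to move the arc to $|\lambda|=\theta$ if $\nu\geqslant0$, and to $|\lambda|=1/\theta$ if $\nu<0$. On the radial segments which appear we have $|\lambda^\nu|\leqslant1$, and the contributions of adjacent sectors are controlled by \eqref{match}. Therefore
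\begin{equation}\label{decay}
\|w_\nu\|_*\leqslant C\theta^{|\nu|}+C2^{-N}.
\end{equation}

Now set $y=U^{-n}h\cdot w_{-n}$ and $s=h^2f-T^ny$. Iterating \eqref{orbit} and using \eqref{cov}, we get
$$T^{n-k}y=U^{-k}h\cdot w_{-k}+O(\Lambda^n2^{-N})\qquad(1\leqslant k\leqslant n)$$
and $T^ny=hw_0+h^2f+O(\Lambda^n2^{-N})$. It follows that
$$T^ks=-U^kh\cdot w_k+O(\Lambda^{2n}2^{-N})\qquad(0\leqslant k\leqslant n).$$
Since $\Lambda^{2n}2^{-N}\leqslant\theta^n$, the required estimates follow from \eqref{decay}.
\end{proof}

We can now describe the spectrum.

\begin{theorem}\label{main1}
Suppose $\Omega\subset\C^d$ is a bounded domain, $\varphi$ is an automorphism of $\Omega$ of infinite order, and $X$ is admissible. If $C_{\psi,\varphi}$ is bounded on $X$ and $u=\psi/\omega$, then
$$\sigma(C_{\psi,\varphi})=\{\lambda\in\C:r_u\leqslant|\lambda|\leqslant\rho_u\}.$$
\end{theorem}

\begin{proof}
By Section 3 the spectrum is contained in this set. As the spectrum is closed and non-empty, it suffices to show that it contains each non-zero $\lambda$ in the set. Dividing $u$ by $\lambda$, we assume that $r_u\leqslant1\leqslant\rho_u$ and that $T-1$ is invertible, and we derive a contradiction.

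Let $K=\max\{1,2\|(T-1)^{-1}\|\}$ and $k_0=k_0(K,\theta)$. We have $\|u_{(k_0)}\|_\infty\geqslant1$. Hence there is $\gamma_0>0$ such that, for $|\gamma|<\gamma_0$, the operator $T'=M_{u-\gamma}V$ satisfies
$$\|(T'-1)^{-1}\|\leqslant K,\qquad\|(u-\gamma)_{(k_0)}\|_\infty>1/2.$$

Let $z$ be non-periodic. Choose $g$ and a unit vector $f$ with $h(z)f(z)\ne0$. Condition \eqref{cond} is automatic for $T'$, so Lemma \ref{split} gives
$$h^2f=s_n+(T')^ny_n,\qquad\|s_n\|\leqslant C,\quad\|(T')^ns_n\|+\|y_n\|\leqslant C\theta^n.$$
By Theorem \ref{small}, $s_n(z)\to0$. Thus
\begin{equation}\label{nonzero}
\big((T')^ny_n\big)(z)\to h(z)^2f(z)\ne0.
\end{equation}
Every function in the range of $T'$ vanishes at the zeros of $u-\gamma$, so $u(z)\ne\gamma$. This holds for all $|\gamma|<\gamma_0$ and for a dense set of points $z$. Therefore $|u|\geqslant\gamma_0$ on $\Omega$, and $r_u>0$.

Finally take $\gamma=0$. The bounded sequence $v_n=T^ny_n$ satisfies $\|T^{-n}v_n\|\leqslant C\theta^n$. By Corollary \ref{back}, $v_n(z)\to0$, which contradicts \eqref{nonzero}.
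\end{proof}

\section{Essential Spectra in Several Variables}

Throughout this section $d\geqslant2$. We follow the proof of Theorem \ref{main1}, but \eqref{cond} is no longer automatic. The first two lemmas are proved under the following hypothesis.
\begin{itemize}
\item[(H)] The operator $T-1$ has a left inverse of norm at most $K$, its range has finite codimension $b$, and $\|u_{(k_0)}\|_\infty>1/2$ for $k_0=k_0(K,\sqrt\theta)$.
\end{itemize}
Under (H) the subspace $Y_N$ is closed and has codimension $bN$. Lemma \ref{split} applies to each $T_k$ with the same $\ell$ and $C$, and with $V^kY_N$ in place of $Y_N$.

\begin{lemma}\label{siegel}
Suppose \textup{(H)} holds. Then there is $\epsilon\in(0,1)$ with the following property. For any integers $0\leqslant k_n\leqslant\epsilon n$ there are $y_n\in X$ such that the functions $v_n=T_{-k_n}^ny_n$ satisfy:

\textup{(i)} $\|y_n\|\leqslant C\theta^n$, and both $(v_n)$ and $(v_n/p_{k_n})$ are bounded sequences in $X$;

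\textup{(ii)} $\lim_{n\to\infty}\sup_B|v_n|^{1/n}=1$ for every closed ball $B\subset\Omega$.
\end{lemma}

\begin{proof}
Put $\eta=\sqrt\theta$ and $\Lambda=1+\|u\|_\infty$, and choose $\epsilon\in(0,1)$ with $(\Lambda/\eta)^\epsilon\leqslant1/\eta$. Fix a unit vector $f$ and a function $g$ with $h\not\equiv0$. Write $k=k_n$.

The requirements $H_jPf\in V^{-k}Y_{\ell n}$, for all $j$, amount to at most $mb\ell n$ linear equations for a polynomial $P$. Since $d\geqslant2$, the polynomials of degree at most $t$ form a space of dimension greater than $t^2/2$. So there is a solution $P_n$ of degree $O(\sqrt n)$ with $\sup_\Omega|P_n|=1$. Lemma \ref{split}, applied to $T_{-k}$, gives
$$h^2P_nf=s_n+v_n,\qquad v_n=T_{-k}^ny_n.$$
By \eqref{cov} we have $T_{-k}^k=M_{p_k}V^k$, so $v_n=p_k\cdot V^kT_{-k}^{n-k}y_n$. Thus (i) follows from the estimates in Lemma \ref{split}.

Since $p_{n+k}=p_k\cdot U^{-k}p_n$, formula \eqref{cov} also gives
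$$\|T^{n+k}s_n\|\leqslant\Lambda^k\|T_{-k}^ns_n\|\leqslant C\Lambda^k\theta^n\leqslant C\eta^{n+k}.$$
Also $\|s_n\|\leqslant C$. By Theorem \ref{small}, $\sup_B|s_n|\leqslant C\mathrm e^{-cn}$ for each closed ball $B\subset\Omega$.

The upper bound in (ii) follows from (i). For the lower bound we may shrink $B$ so that $h^2f$ has no zero on it. The bounded set $\Omega$ lies in a ball concentric with $B$, so Bernstein's inequality for the growth of polynomials gives
$$\sup_B|P_n|\geqslant\mathrm e^{-C\deg P_n}\geqslant\mathrm e^{-C'\sqrt n}.$$
This is much larger than $\sup_B|s_n|$, and (ii) follows.
\end{proof}

\begin{lemma}\label{zeros}
Suppose \textup{(H)} and \textup{(M)} hold. Then $u$ has no zero in $\Omega$.
\end{lemma}

\begin{proof}
Let $(v_n)$ be given by Lemma \ref{siegel} with $k_n=\lfloor\epsilon n\rfloor$. Note that $u\not\equiv0$ by (H).

\textit{Case 1: $\varphi$ is elliptic.} By (i), the subharmonic functions $n^{-1}\log|v_n|$ are at most $o(1)$ on compact sets. By (ii), their suprema over each closed ball tend to $0$. The compactness theorem for subharmonic functions and Hartogs' lemma \cite[Section 3.2]{Hor} show that every subsequence has a limit point in $L^1_{\mathrm{loc}}$, which is a subharmonic function with maximum $0$ on each closed ball. By the maximum principle, $n^{-1}\log|v_n|\to0$ in $L^1_{\mathrm{loc}}(\Omega)$.

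Assume $u(z)=0$. Take a smooth compactly supported $\xi\geqslant0$ on $\Omega$ which equals $1$ near the closure of the orbit of $z$. The function $U^{-j}u$ vanishes at $\varphi_j(z)$. Lelong's lower bound for the area of a zero set in a ball centered at one of its points gives
$$\int_\Omega\log|U^{-j}u|\,\Delta\xi\geqslant c>0,$$
with $c$ independent of $j$. As $v_n/p_{k_n}$ is holomorphic, we get $\int_\Omega\log|v_n|\,\Delta\xi\geqslant ck_n$ for large $n$. This contradicts the convergence above.

\textit{Case 2: $\varphi$ is not elliptic.} Now no point is periodic. We first show that $u$ is large on average along each backward orbit. Fix $z\in\Omega$, and choose $g$ and a unit vector $f$ with $h(z)f(z)\ne0$. For fixed $n$, condition (M) gives
$$\dist(H_jf,V^kY_{\ell n})=\dist\big(V^{-k}(H_jf),Y_{\ell n}\big)\to0\qquad(k\to-\infty),$$
because $Y_{\ell n}$ is closed and of finite codimension. So for all sufficiently negative $k$, Lemma \ref{split} gives $h^2f=s+T_k^ny$ with $\|T_k^ns\|+\|y\|\leqslant C\theta^n$. By \eqref{cov},
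$$|u_{(n)}(\varphi_{k-n}(z))|\,|s(z)|\leqslant C\theta^n,\qquad|(T_k^ny)(z)|\leqslant C\theta^n|u_{(n)}(\varphi_k(z))|,$$
where $C$ does not depend on $n$ or $k$. One of $|s(z)|$ and $|(T_k^ny)(z)|$ is at least $|h(z)^2f(z)|/2$. Hence we can fix $n=n_0$ so large that the numbers $a_i=|u_{(n_0)}(\varphi_{-in_0}(z))|$ satisfy
$$a_{i+1}\leqslant1/4\quad\text{or}\quad a_i\geqslant2$$
for every large $i$. It follows that either $a_i\geqslant2$ for all large $i$, or $a_i\leqslant1/4$ for all large $i$.

The second possibility cannot occur. The functions $U^{-in_0}u_{(n_0)}$ are uniformly bounded and hence equicontinuous. So for large $i$ they would all be at most $1/2$ in modulus on a fixed closed ball $B$ centered at $z$. Then $\sup_B|p_k|$ would decay exponentially in $k$, and by (i) $\sup_B|v_n|$ would decay exponentially in $n$. This contradicts (ii). Thus $a_i\geqslant2$ for all large $i$.

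In particular, every orbit which meets the zero set of $u$ contains a first zero, that is, a point $z$ with $u(z)=0$ and $p_k(z)\ne0$ for all $k$. For such $z$ the sequence $|p_{in_0}(z)|=a_1\cdots a_i$ grows exponentially. Since $u$ is bounded, so does $|p_k(z)|$. Therefore
$$\Phi_z(f)=\sum_{k=0}^\infty\frac{(V^{-k}f)(z)}{p_k(z)}$$
defines a bounded functional on $X$. From $V^{-k}Tf=U^{-k}u\cdot V^{1-k}f$ and $u(z)=0$ we get $\Phi_z(Tf)=\Phi_z(f)$. So $\Phi_z$ annihilates the range of $T-1$.

If $u$ has a zero, then its zero set is uncountable, because $d\geqslant2$. Take first zeros $z_0,\dots,z_b$ on distinct orbits, and $f\in X$ vanishing at none of them. For $g\in H^\infty$,
$$\Phi_{z_i}(gf)=\sum_{k=0}^\infty\frac{(V^{-k}f)(z_i)}{p_k(z_i)}\,g(\varphi_{-k}(z_i)).$$
The coefficients are summable, and the first one is non-zero. By Lemma \ref{indep} the $b+1$ functionals $\Phi_{z_i}$ are linearly independent. This contradicts (H).
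\end{proof}

It remains to exclude a non-trivial kernel.

\begin{lemma}\label{kernel}
Suppose that for all $\mu$ near $1$ the operator $T-\mu$ is Fredholm and its kernel has the same dimension $a$. Then $a=0$.
\end{lemma}

\begin{proof}
Assume $a>0$. The kernels form a holomorphic vector bundle near $1$, so there is a holomorphic family $f_\mu\in X$ with $Tf_\mu=\mu f_\mu$ and $f_1\ne0$. For a smooth function $\xi$ on $\T$ supported near $1$, put
$$F_n=\int_\T\mu^n\xi(\mu)f_\mu\,|d\mu|\qquad(n\in\Z).$$
We can choose $\xi$ so that $F_0\ne0$. Then $TF_n=F_{n+1}$ and $\sum_n\|F_n\|<\infty$. By \eqref{cov}, for each $g\in H^\infty$ the function
$$\Theta g=\sum_{n\in\Z}U^ng\cdot F_n$$
lies in the kernel of $T-1$. Take non-periodic points $z_0,\dots,z_a$ on distinct orbits with $F_0(z_i)\ne0$. By Lemma \ref{indep} the functionals $g\mapsto(\Theta g)(z_i)$ are linearly independent. So the range of $\Theta$ has dimension greater than $a$, a contradiction.
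\end{proof}

\begin{theorem}\label{main2}
Suppose $\Omega\subset\C^d$ is a bounded domain with $d\geqslant2$, $\varphi$ is an automorphism of $\Omega$ of infinite order, and $X$ is an admissible space satisfying \textup{(M)}. If $C_{\psi,\varphi}$ is bounded on $X$ and $u=\psi/\omega$, then
$$\sigma_e(C_{\psi,\varphi})=\sigma(C_{\psi,\varphi})=\{\lambda\in\C:r_u\leqslant|\lambda|\leqslant\rho_u\}.$$
\end{theorem}

\begin{proof}
The space $X$ is infinite dimensional, so $\sigma_e(T)\ne\emptyset$. This settles the case $\rho_u=0$. Otherwise $\sigma(T)$ has no isolated point, by Theorem \ref{main1}.

Assume $\lambda_0\in\sigma(T)\setminus\sigma_e(T)$. On a punctured neighborhood of $\lambda_0$ the operators $T-\mu$ are Fredholm, with kernels of constant dimension. This neighborhood contains a non-zero point of $\sigma(T)$, and after dividing $u$ by that point we may assume it is $1$. Thus $r_u\leqslant1\leqslant\rho_u$. By Lemma \ref{kernel}, $T-1$ is an injective Fredholm operator. Let $R$ be a bounded left inverse of it, and put $K=\max\{1,2\|R\|\}$.

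Since $\|u_{(k)}\|_\infty\geqslant1$ for all $k$, there is $\gamma_0>0$ such that $M_{u-\gamma}V$ satisfies (H) whenever $|\gamma|<\gamma_0$. By Lemma \ref{zeros} none of the functions $u-\gamma$ has a zero. So $|u|\geqslant\gamma_0$ and $r_u>0$.

Now apply Lemma \ref{siegel} to $T$ with $k_n=0$. It gives a bounded sequence $(v_n)$ with $\|T^{-n}v_n\|\leqslant C\theta^n$ and $\sup_B|v_n|^{1/n}\to1$ on each closed ball $B\subset\Omega$. This contradicts Corollary \ref{back}.
\end{proof}

Taking the examples of Section 2, we obtain the following.

\begin{corollary}
Suppose $\varphi$ is an automorphism of infinite order of a bounded domain $\Omega\subset\C^d$, $d\geqslant2$. If $C_{\psi,\varphi}$ is bounded on $A^2(\Omega)$, then its spectrum and its essential spectrum are both given by \eqref{intro}. If $\Omega$ is the ball or the polydisk, the same holds on $H^p$ and $A^p_\alpha$ for $1<p<\infty$, with $J\varphi_n$ replaced by the power of it specified in Section 2.
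\end{corollary}

\section{Spectra of Automorphisms of Banach Algebras}

In this section we show that no such regularity survives on general Banach algebras of analytic functions, even for $\psi=1$. Let $\Sigma\subset\C\setminus\{0\}$ be a compact connected set containing $\T$, and let $G_k$ be its open $1/k$-neighborhood. The examples in \cite{Sch,GK} are obtained from multiplication by $z$ on spaces of holomorphic functions on suitable regions. We use finite dimensional quotients of such spaces.

\begin{lemma}\label{block}
Suppose $k\geqslant1$ and $\lambda\in\Sigma\setminus\T$. Then there are a finite set $F\subset\T$ and a norm on $\C^F$ such that the operator $A$ of multiplication by $z$ on $\C^F$ satisfies
$$\|A\|\leqslant\sup_{G_k}|z|,\qquad\|(A-\mu)^{-1}\|\leqslant\frac1{\dist(\mu,G_k)}\quad(\mu\notin\overline{G_k}),\qquad\|(A-\lambda)^{-1}\|>k.$$
\end{lemma}

\begin{proof}
Give $\C^F$ the quotient norm
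$$\|a\|=\inf\{\|q\|_\infty:q\in H^\infty(G_k),\ q|_F=a\}.$$
The first two inequalities hold for every $F$. If the third failed for every $F$, then on each finite subset of $\T$ the function $1/(z-\lambda)$ would agree with a function in $H^\infty(G_k)$ of norm at most $k+1$. By Montel's theorem some $q\in H^\infty(G_k)$ would satisfy $(z-\lambda)q=1$ on $\T$. As $G_k$ is connected, this would hold on all of $G_k$, which is false at $z=\lambda$.
\end{proof}

\begin{theorem}\label{main3}
A compact set $\Sigma\subset\C$ is the spectrum of a non-periodic automorphism of a commutative semisimple Banach algebra if and only if $\Sigma$ is connected, $\T\subset\Sigma$ and $0\notin\Sigma$.

Moreover, given such a set and any irrational rotation $\varphi(z)=\tau z$, there is a Banach algebra $X$, contained in the disk algebra and containing the polynomials as a dense subset, on which $C_\varphi$ is an automorphism with spectrum $\Sigma$.
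\end{theorem}

\begin{proof}
The conditions are necessary: $\T\subset\Sigma$ by \cite{KS}, and $\Sigma$ is connected by \cite{Hu} (see also \cite[Section 2]{KO12}). We prove the second statement. If $\Sigma=\T$, take the algebra of absolutely convergent Taylor series. So assume $\Sigma\ne\T$.

Choose a sequence $(\lambda_k)$ in $\Sigma\setminus\T$ each of whose tails is dense in $\Sigma\setminus\T$. Let $F_k$, $\|\cdot\|_k$ and $A_k$ be given by Lemma \ref{block} for $k$ and $\lambda_k$. Multiplying the norm by a constant, we may assume that
$$\|a\|_{\ell^1}\leqslant\|a\|_k\leqslant\kappa_k\|a\|_{\ell^1}$$
for some $\kappa_k\geqslant1$. To the points $\zeta$ of $F_1,F_2,\dots$ we assign, one after another, positive integers $e$, each at least four times the preceding one. For $\zeta\in F_k$ we require $e\geqslant\kappa_k^2$. We also require $\tau^e$ to be so close to $\zeta$ that the diagonal operator $A_k'$ with entries $\tau^e$ satisfies $\|A_k'-A_k\|\leqslant1/k$. This is possible because each tail of $(\tau^n)$ is dense in $\T$. Let $E_k$ be the set of integers assigned to $F_k$. We use it to index the coordinates of $\C^{F_k}$, and we put $E=\bigcup_kE_k$.

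For $n\geqslant0$ let $e(n)$ be the largest element of $E\cup\{0\}$ not exceeding $n$, and let
$$w(n)=\sqrt{(1+n)(1+n-e(n))}.$$
Then $w(n)\geqslant\sqrt{1+n}$, with equality on $E$. Let $X$ be the Banach space of power series $f=\sum_na_nz^n$ with finite norm
$$\|f\|=\sum_{n\notin E}w(n)|a_n|+\sum_{k=1}^\infty\big\|(w(e)a_e)_{e\in E_k}\big\|_k .$$
The polynomials are dense in $X$. We have $\sum_nw(n)|a_n|\leqslant\|f\|$, so $X$ is contained in the disk algebra. Also $\|z^n\|=w(n)$ for $n\notin E$, and $\|z^n\|\leqslant1+n$ for $n\in E$.

We claim that
\begin{equation}\label{alg}
\|z^{i+j}\|\leqslant4w(i)w(j)\qquad(1\leqslant i\leqslant j).
\end{equation}
Put $n=i+j$. If $n\notin E$, then
$$1+n\leqslant2(1+j),\qquad1+n-e(n)\leqslant(1+j-e(j))(1+i),$$
so $\|z^n\|=w(n)\leqslant\sqrt2\,w(i)w(j)$. If $n\in E$, then $j\geqslant n/2$ and $e(j)\leqslant n/4$. So $w(j)\geqslant1+n/4\geqslant\|z^n\|/4$. This proves \eqref{alg}.

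It follows that $\|fg\|\leqslant4\|f\|\|g\|$ when $f(0)=g(0)=0$. Since $\|f\|=|f(0)|+\|f-f(0)\|$, the space $X$ is a Banach algebra under an equivalent norm. It is semisimple because it is an algebra of functions.

The operator $C_\varphi$ multiplies $z^n$ by $\tau^n$. So it is isometrically equivalent to the $\ell^1$ direct sum of an invertible isometry and the uniformly bounded operators $A_k'$. Let $\mu\notin\Sigma$. Each $A_k'-\mu$ is invertible, since the eigenvalues of $A_k'$ lie on $\T$. By Lemma \ref{block} and the bound $\|A_k'-A_k\|\leqslant1/k$, the inverses are uniformly bounded. Hence $\sigma(C_\varphi)\subset\Sigma$. In particular $C_\varphi$ is invertible, so it is an automorphism of $X$.

Conversely, the eigenvalues $\tau^n$ are dense in $\T$. Moreover, $A_k'-\lambda_k$ maps some unit vector to a vector of norm at most $2/k$. Every point of $\Sigma\setminus\T$ is the limit of a subsequence of $(\lambda_k)$, and is therefore an approximate eigenvalue of $C_\varphi$. Thus $\sigma(C_\varphi)=\Sigma$.
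\end{proof}

One case of the essential spectrum in several variables is left open by our method.

\begin{problem}
Suppose $d\geqslant2$ and $\varphi$ is not elliptic. Does the equality $\sigma_e(C_{\psi,\varphi})=\sigma(C_{\psi,\varphi})$ hold on every admissible space, for instance on $H^\infty$?
\end{problem}

Theorem \ref{main1} does apply to such spaces. Condition (M) was used only in Case 2 of Lemma \ref{zeros}, so the question is whether that lemma remains true without it.

\end{document}
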